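\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newcommand{\f}{\mathcal{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\begin{document}

\title[Ricci negative Riemannian foliations]{Negative Ricci curvature on Riemannian foliations of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

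\begin{abstract}
A Killing foliation of a closed manifold with negative transverse Ricci curvature has closed leaves, by a theorem of Caramello and T\"oben. This fails when the Molino sheaf has monodromy. In this article we determine which Riemannian foliations with leaves of polynomial growth admit a transverse metric of negative Ricci curvature, provided that the leaf closures have codimension at least five and an orientability condition holds. Such a metric exists if, and only if, the Molino sheaf satisfies a positivity condition of the kind that appears in Kobayashi--Hitchin correspondences. For Riemannian flows the condition is arithmetic: the monodromy must produce a Pisot number of maximal degree. We also show, for arbitrary Riemannian foliations, that the existence problem can be localized to a saturated submanifold of codimension at least three. In particular, Lohkamp's existence theorem holds for closed orbifolds.
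\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a Riemannian foliation $\f$ of a closed manifold $M$ are the orbits of a local system $\C$ of transverse Killing fields, the Molino sheaf (see Section \ref{sec: molino}). Its stalk $\mathfrak{g}$ is the structural algebra of $\f$, and $\f$ is a Killing foliation when $\C$ is constant. Let us call $\f$ \textit{Ricci negative} if it admits a transverse metric of negative Ricci curvature. F.~Caramello and D.~T\"oben proved that a Ricci negative Killing foliation is closed \cite[Theorem 4.3]{caramello}. Some hypothesis on $\C$ is needed here, since Carri\`ere's flow on a torus bundle over the circle is transversely hyperbolic and has no closed leaf \cite{carriere}. On the other hand, J.~Lohkamp showed that every manifold of dimension at least three has a metric of negative Ricci curvature \cite{lohkamp}. This raises the question of which Riemannian foliations are Ricci negative.

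We study it for nilpotent $\mathfrak{g}$. These are exactly the foliations whose leaves have polynomial growth \cite{carriere2}; in all other cases the generic leaves grow exponentially \cite{breuillard}. The class contains all Killing foliations and all Riemannian flows.

A local subsystem $\V\subset\C$ has a determinant class
$$\theta(\V)=\big[\,d\log|X_1\wedge\dots\wedge X_r|\,\big]\in H^1(M;\R),$$
where $X_1,\dots,X_r$ is a local flat frame and the norm comes from any metric on the associated flat bundle. A \textit{Lie filtration} of $\C$ is a decreasing, left continuous family $\V^\bullet=(\V^s)_{s\geq0}$ of local subsystems, vanishing for large $s$, such that
$$\V^0=\C\qquad\text{and}\qquad[\V^s,\V^t]\subset\V^{s+t}.$$
It is \textit{nontrivial} if $\V^s\neq0$ for some $s>0$. We put $\theta(\V^\bullet)=\int_0^\infty\theta(\V^s)\,ds$. We say that $\C$ is \textit{positive} if $\C=0$, or if there is $c\in H_1(M;\R)$ such that
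\begin{equation}\label{eq: positivity}
\langle\theta(\C),c\rangle>0\quad\text{and}\quad\langle\theta(\V^\bullet),c\rangle>0\ \text{ for every nontrivial Lie filtration }\V^\bullet.
\end{equation}
This depends only on the monodromy representation $\pi_1(M)\to\mathrm{Aut}(\mathfrak{g})$. For Abelian $\mathfrak{g}$ it says that $\langle\theta(\V),c\rangle>0$ for every local subsystem $\V\neq0$.

\begin{thmx}\label{thm: main}
Let $\f$ be a Riemannian foliation of a closed connected manifold, with nilpotent structural algebra.
\begin{enumerate}[(i)]
\item If $\f$ is Ricci negative, then $\C$ is positive.
\item Suppose that $\nu\f$ and $\C$ are orientable and that the leaf closures have codimension at least $5$. If $\C$ is positive, then $\f$ is Ricci negative.
\end{enumerate}
\end{thmx}

The monodromy group is arbitrary, and the dimension of the leaf closures may vary. The orientability conditions always hold on a cover with at most four sheets. Some bound on the codimension is necessary, as the foliation of $\mathbb{S}^2$ by points shows; we do not claim that $5$ is optimal. Recall that $\f$ is taut exactly when $\theta(\C)=0$ \cite{masa,sergiescu}. So a taut, Ricci negative foliation of polynomial growth is closed. Under the assumptions in (ii), if $\C\neq0$ is irreducible, then $\f$ is Ricci negative if, and only if, it is \emph{not} taut.

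We do not obtain a criterion for other structural algebras, but the first step of the existence proof applies to all of them. Let $\pi:M_0\to B$ be the fibration of the principal part of $M$ by leaf closures.

\begin{thmx}\label{thm: localization}
Let $\f$ be any Riemannian foliation of a closed connected manifold. Let $\Sigma\subset B$ be a nonempty compact submanifold without boundary, of codimension at least $3$ and with trivial normal bundle. If the restriction of $\f$ to $\pi^{-1}(\Sigma)$ is Ricci negative, then so is $\f$.
\end{thmx}

The hypothesis is void when $\pi^{-1}(\Sigma)$ is a single leaf. This gives a converse to the theorem of Caramello and T\"oben. The statement on orbifolds follows because they are leaf spaces of closed Riemannian foliations of their frame bundles.

\begin{corx}\label{cor: killing}
A Killing foliation of codimension at least $3$ of a closed connected manifold is Ricci negative if, and only if, it is closed. Every closed effective orbifold of dimension at least $3$ has a metric of negative Ricci curvature.
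\end{corx}

A \textit{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

\begin{corx}\label{cor: pisot}
Let $\f$ be a Riemannian flow satisfying the assumptions on orientability and codimension in Theorem \ref{thm: main}(ii), with $k=\dim\mathfrak{g}\geq1$. Then $\f$ is Ricci negative if, and only if, $\exp\langle\theta(\C),\gamma\rangle$ is a Pisot number of degree $k+1$ for some loop $\gamma$ in $M$.
\end{corx}

Theorem \ref{thm: main} should be compared with the Bochner theorems of X.~Rong \cite{rong} and of C.~B\"ohm and R.~Lafuente \cite{bohm}. The latter shows that a connected unimodular group acting properly, cocompactly and with one orbit type on a Ricci negative manifold is semisimple. Our proof of (i) uses two ideas from \cite{bohm}: a weighted volume of the orbits, combined with an estimate in the style of \cite{lauret}, and the invariant density of a drift Laplacian. The existence problem has been studied for left-invariant metrics on solvable groups, where it involves convex cones of derivations \cite{dere,lauretwill,nikolayevsky}. Metrics on flat nilpotent bundles over surfaces are used in \cite{lafuente} to construct Ricci solitons.

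The proof of (ii) has three steps. Theorem \ref{thm: localization} reduces the problem to the part of $\f$ that lies over a surface. Positivity then yields a transverse metric on one leaf closure that satisfies a matrix inequality. This step is a finite-dimensional argument of Kempf--Ness type, in the spirit of \cite{corlette}. Finally, the inequality becomes the balancing condition in a gluing construction over a surface with thin necks.

\section{Preliminaries}

All objects are smooth, $M$ is closed and connected, and $\f$ is a Riemannian foliation of codimension $q$. Curvatures, Hessians and the Laplacian $\Delta=\tr\nabla^2$ of a transverse metric are computed on local quotients of $\f$.

\subsection{The Molino sheaf and the principal part}\label{sec: molino}

We use the following facts from \cite[Chapters 4 and 5, Appendix D]{molino}. The sheaf $\C$ does not depend on the transverse metric. Its sections span $T\overline{\f}/T\f$. Their local flows lie in the closure of the holonomy pseudogroup, so they preserve all holonomy invariant tensors, which we call \textit{basic}. The foliation lifts to the transverse orthonormal frame bundle $\widehat M$. There the leaf closures are the fibers of an $\mathrm{O}(q)$-equivariant bundle $\widehat M\to W$, and a local frame of $\C$ lifts to pointwise independent fields. Moreover $M/\overline{\f}=W/\mathrm{O}(q)$, and basic functions on $M$ correspond to invariant functions on $W$.

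The stratification of $W$ by orbit types induces a stratification of $M$. The principal stratum $M_0$ is open and dense. Its leaf closures are the fibers of a bundle $\pi:M_0\to B$ over a connected manifold. For a bundle-like metric, the lifts of vector fields on $B$ orthogonal to the fibers are foliate, so they commute with $\C$ on local quotients. Hence horizontal transport along a path in $B$ is a foliated diffeomorphism between fibers, and it induces the flat transport of $\C$. In particular, homotopic maps into $B$ pull $\pi$ back to isomorphic foliated manifolds.

\subsection{Nilpotent structural algebras}

In this subsection $\mathfrak{g}$ is nilpotent of dimension $k$.

\begin{lemma}\label{lem: principal}
The evaluation $\C_x\to\nu_x\f$ is injective for $x\in M_0$. If $\nu\f$ and $\C$ are orientable, then $B$ is orientable and $\pi_1(M_0)\to\pi_1(M)$ is surjective.
\end{lemma}

\begin{proof}
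Let $X\in\C_x$ vanish at $x$. Its flow on a local quotient preserves the Euclidean norm $(|Y_x|^2+|\nabla Y|_x^2)^{1/2}$ on $\C_x$. So $\ad X$ is both skew and nilpotent, hence zero. The flow therefore acts trivially on the tangent space to the orbit at $x$. It also preserves the submersion to $B$, so it acts trivially on the normal space. Thus $X=0$.

The normal bundle $\nu\f/\C$ of the fibers is oriented, so $B$ is oriented. Along a stratum of codimension one, the isotropy group in $W$ would act on the slice by a reflection. The orbits there would have principal dimension, and so would the corresponding leaf closures. The reflection would then reverse the orientation of $\nu\f/\C$, which is impossible. Hence $M\setminus M_0$ has codimension at least two.
\end{proof}

Over $M_0$, a local quotient is thus a piece of a principal bundle with a nilpotent group acting by isometries. Let $G$ be the metric on its vertical bundle, and let $\mu$ be the tensor on that bundle induced by the bracket of $\C$. Let $\ric_G$ be the Ricci endomorphism of the fibers. If a symmetric endomorphism $\xi$ has eigenvalues $\xi_i$ in a $G$-orthonormal basis, then
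\begin{equation}\label{eq: nil}
\tr(\ric_G\xi)=\frac14\sum_{i,j,l}(\xi_l-\xi_i-\xi_j)(\mu_{ij}^l)^2
\end{equation}
(see \cite[7.38]{besse}). Let $D$ denote the Lie derivative along horizontal lifts, and put $v=|X_1\wedge\dots\wedge X_k|$ for a local frame of $\C$. By unimodularity $v$ is locally a function on $B$, and $\Delta f=v^{-1}\dv(v\nabla f)$ for functions $f$ on $B$. By O'Neill's formulas \cite[9.36]{besse}, the vertical block of the Ricci endomorphism is
\begin{equation}\label{eq: vertical}
\ric^{\mathrm v}=\ric_G-\frac1{2v}\dv\big(v\,G^{-1}DG\big)+\mathcal{A},\qquad\mathcal{A}\geq0.
\end{equation}
If the horizontal distribution is integrable, then $\mathcal{A}=0$. In that case, for horizontal $Z$ and vertical $U$,
\begin{equation}\label{eq: horizontal}
\begin{split}
\ric(Z,Z)&=\ric_B(Z,Z)-\nabla^2\log v\,(Z,Z)-\tfrac14\tr\big(G^{-1}D_ZG\big)^2,\\
|\ric(Z,U)|&\leq C(k)\,|\mu|_G\,|G^{-1}D_ZG|\,|U|.
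\end{split}
\end{equation}

\subsection{Extending and smoothing metrics}

We need the relative form of Lohkamp's theorem.

\begin{theorem}[{\cite[Theorem E]{lohkamp}}]\label{thm: lohkamp}
Let $S$ be a closed subset of a manifold $Y$ of dimension at least $3$, and let $h$ be a metric with $\ric<0$ on a neighborhood of $S$. Then $Y$ has a metric with $\ric<0$ that agrees with $h$ on $S$.
\end{theorem}

The next lemma is Perelman's gluing argument \cite{perelman} with the opposite sign.

\begin{lemma}\label{lem: corner}
Let $\mathcal{G}(s)$ be a continuous path of left-invariant metrics on a Lie group, smooth on $s\leq0$ and on $s\geq0$. Suppose that $ds^2+\mathcal{G}(s)$ has $\ric<0$ on both sides, and that $J=\mathcal{G}'(0^+)-\mathcal{G}'(0^-)$ is positive definite. Then mollifying $\mathcal{G}$ near $0$ gives a smooth metric with $\ric<0$.
\end{lemma}

\begin{proof}
The Ricci tensor is $-\frac12(\mathcal{G}''+\tr_{\mathcal{G}}\mathcal{G}''\,ds^2)$ plus a polynomial of degree two in $\mathcal{G}'$, with coefficients depending on $\mathcal{G}$. Convolve $\mathcal{G}$ with $\eta^{-1}\varphi(s/\eta)$, where $\varphi$ is an even unimodal mollifier supported in $[-1,1]$. For $|s|\geq\eta$ the $2$-jet changes by $o(1)$ as $\eta\to0$. For $|s|\leq\eta$ put $t=\int_{-1}^{s/\eta}\varphi$. The new Ricci tensor is
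$$(1-t)\ric(0^-)+t\ric(0^+)+O\big(t(1-t)\big)-\frac{\varphi(s/\eta)}{2\eta}\big(J+\tr_{\mathcal{G}}J\,ds^2\big)+o(1).$$
Since $t(1-t)\leq\varphi(s/\eta)$, this is negative for small $\eta$. A fixed cutoff returns to $\mathcal{G}$ away from $0$.
\end{proof}

\section{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm: main}(i)]
Assume $\C\neq0$, and scale the transverse metric so that $\ric\leq-1$.

Let $\V\subset\C$ be a local system of ideals, and let $v_\V$ be the transverse norm of the exterior product of a local frame. It is constant along the orbits of $\C$, because $\mathfrak{g}$ acts on $\V$ by nilpotent maps. On $M_0$ the vertical subbundle $V$ spanned by $\V$ is $D$-parallel. Differentiating $d\log v_\V=\frac12\tr\big((G|_V)^{-1}DG|_V\big)$ and using \eqref{eq: vertical}, we get
\begin{equation}\label{eq: bochner}
\begin{split}
\Delta\log v_\V&=\tr_V\Big(\frac1{2v}\dv(v\,G^{-1}DG)\Big)+\frac12\big|(DG)|_{V\times V^\perp}\big|^2\\
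&\geq\tr_V\ric_G+\dim V.
\end{split}
\end{equation}

Now let $\V^\bullet$ be a nontrivial Lie filtration. Its members are ideals. Put $b=\int_0^\infty\log v_{\V^s}\,ds$. At a point of $M_0$, choose an orthonormal vertical basis $e_i$ and weights $a_i\geq0$ such that $\V^s$ evaluates to the span of the $e_i$ with $a_i\geq s$. Then $\mu_{ij}^l\neq0$ implies $a_l\geq a_i+a_j$. So \eqref{eq: nil} gives $\sum a_i\langle\ric_Ge_i,e_i\rangle\geq0$, and integrating \eqref{eq: bochner} in $s$ yields
\begin{equation}\label{eq: subharmonic}
\Delta b\geq\sum_ia_i>0.
\end{equation}
By continuity this holds wherever $b$ is finite.

Give the frame bundle of each local quotient its natural metric, which has totally geodesic fibers. This induces a metric on $W$; we work on one connected component. Define $\hat v$ and $\hat b$ like $v$ and $b$, but with the lifted Killing fields. These are pointwise independent, so $\kappa=d\log\hat v$ and $\omega=d\hat b$ are smooth closed forms. They descend to $W$, and on $\widehat M$ they represent the pullbacks of $\theta(\C)$ and $\theta(\V^\bullet)$. On the functions under consideration, $\Delta$ corresponds to the operator
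$$\mathcal{L}f=\Delta_Wf+\langle\kappa,df\rangle$$
on the closed manifold $W$.

The kernel of $\mathcal{L}^*$ is spanned by a positive function $\rho$ (see the modified Helmholtz decomposition in \cite{bohm}). Normalize it by $\int\rho=1$. For closed $1$-forms $\alpha$ on $W$ put
$$c(\alpha)=\int_W\big(\dv\alpha+\langle\kappa,\alpha\rangle\big)\rho=\int_W\langle\kappa-d\log\rho,\alpha\rangle\rho.$$
This vanishes on exact forms, so $c\in H_1(W;\R)$. It does not depend on $\V^\bullet$.

By the Fredholm alternative there is a function $f$ on $W$ with $\mathcal{L}(\hat b+f)=c(\omega)$. The difference $b-\hat b$ is globally defined. Its exponential is continuous and not identically zero. Hence $b-\hat b-f$ attains a finite maximum. At that point $\mathcal{L}b\leq c(\omega)$, so $c(\omega)>0$ by \eqref{eq: subharmonic}.

Nontrivial Lie filtrations exist: take $\V^s$ to be the center for $0<s\leq1$ and zero for $s>1$. Therefore $c\neq0$, and
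$$c(\kappa)=c(\kappa-d\log\rho)=\int_W|\kappa-d\log\rho|^2\rho>0.$$
Since $\widehat M\to W$ has connected fibers, $c$ lifts to $H_1(\widehat M;\R)$. The image of a lift in $H_1(M;\R)$ satisfies \eqref{eq: positivity}.
\end{proof}

\section{Localization}

In this section $\mathfrak{g}$ is arbitrary. We first make the Ricci curvature negative outside a tube by a conformal change, as is done in \cite{kobayashi} for punctured manifolds. We then close the tube.

\begin{proof}[Proof of Theorem \ref{thm: localization}]
Let $N=\pi^{-1}(\Sigma)$ have codimension $m\geq3$, and let $g_N$ be a transverse metric on $N$ with $\ric\leq-1$. Radial horizontal transport identifies a saturated neighborhood of $N$ with $N\times\R^m$, where $\R^m$ is foliated by points. Let $r=|y|$ for $y\in\R^m$. Using a basic cutoff, choose a transverse metric $g$ on $M$ that equals $g_N+dy^2$ on $\{r\leq2\}$.

For a basic function $f$ put $\mathcal{H}(f)=(q-2)\nabla^2f+(\Delta f)g$. Then
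\begin{equation}\label{eq: conformal}
\ric(e^{2f}g)=\ric(g)-\mathcal{H}(f)-(q-2)\big(|df|^2g-df^2\big)\leq\ric(g)-\mathcal{H}(f).
\end{equation}

\textit{Step 1: there is a basic function $f_0$ with $\mathcal{H}(f_0)>0$ on $M\setminus\{r<1\}$.} Write $M\setminus M_0$ as an increasing union of closed saturated sets $Z_i$, with $Z_0=\emptyset$ and each $Z_i\setminus Z_{i-1}$ a stratum. Suppose $\mathcal{H}(f)>0$ on $Z_{i-1}$. The set $K\subset Z_i$ where this inequality fails is a compact part of the stratum. In $W$, multiply the squared distance to this stratum by an invariant cutoff. This gives a basic function $\varphi\geq0$, supported away from $Z_{i-1}$ and vanishing on $Z_i$, whose Hessian is nonzero along $K$. Thus $\mathcal{H}(\varphi)\geq0$ on $Z_i$ and $\mathcal{H}(\varphi)>0$ on $K$. Add a large multiple of $\varphi$ to $f$. By induction we obtain $\mathcal{H}(f)>0$ on $M\setminus M_0$.

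It remains to treat a compact subset of $M_0\setminus\{r<1\}$. Given $x$ in this set, use the connectedness of $B$ to choose a chart $z$ from an open subset of $B$ onto $\R^{\dim B}$, with $|z(\pi(x))|<1$ and with $z^{-1}(0)$ lying under $\{r<1\}$. Put $h=1-|z\circ\pi|^2$ and $\chi(t)=e^{-\Lambda/t}$. Let $\varphi=\chi(h)$ where $h>0$, and $\varphi=0$ elsewhere. Then
$$\mathcal{H}(\varphi)=\chi''\big((q-2)dh^2+|dh|^2g\big)+\chi'\mathcal{H}(h),\qquad\chi''\geq(\Lambda-2)\chi'.$$
The form $dh$ has no zero on the compact set $\{h\geq0\}\setminus\{r<1\}$. For large $\Lambda$ we therefore have $\mathcal{H}(\varphi)\geq0$ outside $\{r<1\}$, with strict inequality at $x$. Adding large multiples of finitely many such functions to $f$ gives $f_0$.

\textit{Step 2: making the function radial.} The function $f_1=C\big(r^{-2q}-(3/2)^{-2q}\big)$ satisfies $\mathcal{H}(f_1)>0$ on $\{0<r\leq2\}$. For large $C$ we have $f_1>f_0+1$ at $r=1$ and $f_1<f_0-1$ at $r=2$. On $\{1\leq r\leq2\}$ take a regularized maximum of $f_0$ and $f_1$. Its Hessian is a convex combination of theirs plus a nonnegative term. We obtain a basic function $f$ on $M\setminus N$, equal to $f_1$ on $\{r\leq1\}$, with $\mathcal{H}(f)>0$.

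By \eqref{eq: conformal}, for large $t$ the metric $e^{2tf}g$ has $\ric<0$ outside $\{r<1/4\}$. Near $r=1/2$ it has the form
$$ds^2+a(s)^2g_{\mathbb{S}^{m-1}}+w(s)^2g_N,\qquad a=re^{tf},\quad w=e^{tf},$$
where $s$ increases toward $N$ and vanishes at $r=1/2$. A direct computation gives $a'>1$ and $a'',w',w''>0$ there, for large $t$.

\textit{Step 3: closing the tube.} We keep $a$ and $w$ near $s=0$ and redefine them for larger $s$. Put $l=q-m$. The Ricci tensor is block diagonal. On unit vectors tangent to the three factors it is at most, respectively,
\begin{gather*}
-(m-1)\frac{a''}a-l\frac{w''}w,\qquad-\frac{a''}a+(m-2)\frac{1-a'^2}{a^2}-l\frac{a'w'}{aw},\\
-\frac1{w^2}-\frac{w''}w-(l-1)\frac{w'^2}{w^2}-(m-1)\frac{a'w'}{aw}.
\end{gather*}
The last block is absent if $l=0$.

Fix $C>w'(0)$. Since $\int_0^\infty ds/(w(0)+Cs)=\infty$, we can continue $w$ so that it is eventually constant, with
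$$0\leq w'\leq C,\qquad w''>-\frac1{w(0)+Cs}\geq-\frac1w.$$
Next continue $a$ by solving $a''=\Lambda(s)a$, where $\Lambda$ extends $a''/a$, is positive, and satisfies $(m-1)\Lambda>-lw''/w$. Then $a'>1$ throughout, and all three expressions are negative.

Once $w$ equals a constant $w_\infty$, the metric $ds^2+a^2g_{\mathbb{S}^{m-1}}$ itself has $\ric<0$. Regard a piece of it as a boundary collar of the $m$-disk. By Theorem \ref{thm: lohkamp} it extends to a metric $h$ with $\ric<0$ on the disk. The product $h+w_\infty^2g_N$ fills in the tube.
\end{proof}

Corollary \ref{cor: killing} follows by taking $\Sigma$ to be a point, together with Theorem \ref{thm: main}(i).

\section{A balanced metric on a leaf closure}

In this section and the next we assume the hypotheses of Theorem \ref{thm: main}(ii), with $\C\neq0$.

The classes $c$ satisfying \eqref{eq: positivity} form an \emph{open} cone. Indeed, by the Jordan--H\"older theorem there are only finitely many classes $\theta(\V)$. For a given flag, the weights that define Lie filtrations form a polyhedral cone, and only finitely many such cones occur. So the classes $\theta(\V^\bullet)$ of Lie filtrations with largest weight $1$ form a compact set.

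We may therefore take $c$ integral. By Lemma \ref{lem: principal} there are loops $\tilde\gamma_1,\dots,\tilde\gamma_r$ in $M_0$, with $r\geq2$, that generate $\pi_1(M)$ and satisfy $[\tilde\gamma_1]=c$. Let $L$ be the leaf closure through their base point. Let $\phi_e:L\to L$ be the horizontal transport along $\gamma_e=\pi\circ\tilde\gamma_e$, and put $\kappa_e=\langle\theta(\C),\tilde\gamma_e\rangle$. Since $\kappa_1>0$, we can fix numbers $m_e>0$, with $m_2,\dots,m_r$ small, so that
\begin{equation}\label{eq: drift}
c'=\sum_em_e(1-e^{-\kappa_e})[\tilde\gamma_e]
\end{equation}
also satisfies \eqref{eq: positivity}.

Identify $Q=TL/T\f$ with the flat bundle of $\C|_L$. Let $P$ be the set of transverse metrics of $\f|_L$. The leaves are dense in $L$, so a basic tensor is determined by its value at one point, and its scalar invariants are constant. For $G,G'\in P$ the endomorphism
$$\log_GG'=\log(G^{-1}G')$$
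is basic and $G$-symmetric. Conversely, $Ge^{t\xi}\in P$ for every such endomorphism $\xi$. Hence evaluation at a point embeds $P$ as a closed totally geodesic submanifold of the symmetric space of inner products, with norm $|\xi|^2=\tr\xi^2$. Thus $P$ is a Hadamard manifold, and the maps $\phi_e^*$ are isometries of it.

\begin{lemma}\label{lem: ideals}
Let $V\subset Q$ be a basic subbundle with $\mu(Q,V)\subset V$, preserved by all $\phi_e$. Then $V$ is spanned by a local subsystem $\V\subset\C$ defined on $M$. For every $G\in P$,
$$\log\det\big((G|_V)^{-1}(\phi_e^*G)|_V\big)=2\langle\theta(\V),\tilde\gamma_e\rangle.$$
\end{lemma}

\begin{proof}
Work on a local quotient of $L$. Let $X_i$ be a frame of $\C$, and let $Y=\sum f_iX_i$ be a section of $V$. For $X\in\C$ we have $[X,Y]=\sum X(f_i)X_i+\mu(X,Y)$. Both $[X,Y]$ and $\mu(X,Y)$ lie in $V$, so $V$ is flat on $L$. Its stalk is thus invariant under $\pi_1(L)$. By hypothesis it is also invariant under the horizontal lifts of the $\gamma_e$, closed up in $L$. These loops generate $\pi_1(M)$, so $\V$ exists.

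The $G$-volume of a flat frame of the ideal $\V$ is constant along $L$. Horizontal transport multiplies it by $\det\big((G|_V)^{-1}(\phi_e^*G)|_V\big)^{1/2}$. This proves the formula.
\end{proof}

For $G\in P$ define
$$\beta_e^+=m_e\log_G\phi_e^*G,\qquad\beta_e^-=m_ee^{-\kappa_e}\log_G(\phi_e^{-1})^*G.$$

\begin{proposition}\label{prop: balanced}
There is $G\in P$ such that $\sum_e(\beta_e^++\beta_e^-)>\ric_G$.
\end{proposition}

\begin{proof}
Write the left-hand side as $\tau(G)=\sum_jp_j\log_G\psi_jG$, where $j=(e,\pm)$, $\psi_j=(\phi_e^{\pm1})^*$ and $p_j>0$. Fix $G_0\in P$ and put
$$E(G)=\tfrac14|\mu|_G^2+\tr(G_0^{-1}G).$$
Along geodesics $E$ is a positive combination of exponentials, so it is convex. By \eqref{eq: nil}, $\nabla E=\ric_G+G_0^{-1}G>\ric_G$. It therefore suffices to find a zero of the vector field $\tau-\nabla E$.

Suppose there is none. By Brouwer's theorem, on each sphere of radius $R$ about $G_0$ there is a point $G_R$ at which $\langle\tau-\nabla E,\partial_R\rangle\geq0$. The law of cosines and the convexity of $E$ give
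\begin{align*}
d(G_0,\psi_jG_R)^2&\geq R^2+d(G_R,\psi_jG_R)^2+2R\langle\log_{G_R}\psi_jG_R,\partial_R\rangle,\\
R\langle\nabla E,\partial_R\rangle&\geq E(G_R)-E(G_0).
\end{align*}
Combining these, we obtain
\begin{equation}\label{eq: escape}
\sum_jp_j\big(d(\psi_j^{-1}G_0,G_R)^2-R^2\big)\geq\sum_jp_j\,d(G_R,\psi_jG_R)^2+2E(G_R)-2E(G_0).
\end{equation}
The left-hand side is $O(R)$. Hence $E(G_R)=O(R)$ and $d(G_R,\psi_jG_R)=O(\sqrt R)$.

Write $G_R=G_0e^{-Ra_R}$ with $|a_R|=1$. Pass to a sequence $R\to\infty$ along which $a_R\to a$, with converging orthonormal eigenbases. In these bases
$$E(G_R)=\frac14\sum_{i,j,l}e^{R(a_{R,i}+a_{R,j}-a_{R,l})}(\mu_{ij}^l)^2+\sum_ie^{-Ra_{R,i}}.$$
Since this is $O(R)$, the limit satisfies $a\geq0$, and $a_l\geq a_i+a_j$ whenever $\mu_{ij}^l\neq0$. Let $V^s$ be the sum of the eigenbundles of $a$ with eigenvalue at least $s$. Then $V^0=Q$ and $\mu(V^s,V^t)\subset V^{s+t}$.

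The points $G_R$ converge to the endpoint of the ray $G(t)=G_0e^{-ta}$. Since $d(G_R,\psi_jG_R)=o(R)$, each $\psi_j$ fixes this endpoint. Now $V^s$ consists of the vectors $Y$ with $G(t)(Y,Y)=O(e^{-ts})$, and this description is the same for all asymptotic rays. So the $\phi_e$ preserve $V^s$. By Lemma \ref{lem: ideals} we obtain a nontrivial Lie filtration $\V^\bullet$ of $\C$.

The Busemann function of the ray is
$$b(G)=\int_0^\infty\log\det\big((G_0|_{V^s})^{-1}G|_{V^s}\big)\,ds$$
(see \cite[Chapter II.10]{bridson}). Divide \eqref{eq: escape} by $2R$ and let $R\to\infty$. With Lemma \ref{lem: ideals} and \eqref{eq: drift} this gives
$$0\leq\sum_jp_j\,b(\psi_j^{-1}G_0)=-2\langle\theta(\V^\bullet),c'\rangle<0,$$
a contradiction.
\end{proof}

\section{Gluing over a surface}

Let $\Sigma$ be the closed oriented surface obtained from a sphere with $2r$ holes, labeled $(e,\pm)$, by joining $(e,+)$ to $(e,-)$ with a neck $[0,1]\times\R/\mathbb{Z}$ for each $e$. Define $\iota:\Sigma\to B$ to be constant on the holed sphere and to run through $\gamma_e$ along the $e$-th neck. The foliated manifold $N=\iota^*M_0$ is a flat bundle with fiber $L$. It is a product over the holed sphere and over each neck, and the pieces are glued by the identity at $(e,+)$ and by $\phi_e$ at $(e,-)$.

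\begin{proposition}\label{prop: surface}
The foliation of $N$ is Ricci negative.
\end{proposition}

\begin{proof}
Let $G$ be given by Proposition \ref{prop: balanced}, and write $\beta_j=\beta_e^\pm$ for $j=(e,\pm)$. Fix $\delta>0$ with $\sum_j(\beta_j-\delta I)>\ric_G$. The construction has two parameters. We first choose $T$ large, and then $\eps>0$ small depending on $T$.

\textit{Step 1: the holed sphere.} Give the sphere with $2r$ punctures a complete hyperbolic metric of finite area $\Omega$. In each cusp it reads $(dx^2+dy^2)/y^2$ with $x\in\R/\mathbb{Z}$. Put
$$\eta=\Omega^{-1}\sum_j(\beta_j-\delta I)>\Omega^{-1}\ric_G.$$
There is a function $\xi$ with values in $T_GP$ such that $\Delta\xi=\eta$ and, in the $j$-th cusp,
$$\xi=(\beta_j-\delta I)y-\eta\log y+\mathrm{const}+O(e^{-2\pi y}).$$
To see this, take any $\xi_0$ that equals the first two terms far out in the cusps. Then $\eta-\Delta\xi_0$ has compact support and integral zero. So we can correct $\xi_0$ by solving a Poisson equation on the compact sphere.

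For large $T$ we cut off the exponentially small term on $T-2\leq y\leq T-1$, keeping $\Delta\xi>\Omega^{-1}\ric_G$. Truncate the cusps at $y=T$. Over the truncated surface use the hyperbolic metric together with the fiber metric
$$\frac{2\Omega}\eps\,Ge^{\eps\xi}.$$
By \eqref{eq: vertical} and \eqref{eq: horizontal}, the horizontal block of the Ricci tensor is $-1+O(\eps)$, the mixed block is $O(\eps^{3/2})$, and
$$\ric^{\mathrm v}=\frac\eps2\big(\Omega^{-1}\ric_G-\Delta\xi\big)+O(\eps^2).$$
Hence $\ric<0$ for small $\eps$.

The boundary circles have length $1/T$. Near them the metric depends only on the arc length $s$ pointing into the necks. At the $j$-th boundary circle, the logarithmic $s$-derivatives of the circle length and of the fiber metric are
\begin{equation}\label{eq: boundary}
-1\qquad\text{and}\qquad\eps T\big(\beta_j-\delta I-\eta/T+o(1)\big).
\end{equation}
Here and below, $o(1)$ refers to $\eps\to0$ with $T$ fixed.

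\textit{Step 2: the necks.} Fix $e$ and drop it from the notation. In the trivialization of the neck, the boundary values of $Ge^{\eps\xi}$ are $G^0=G+o(1)$ and $G^1=\phi^*G+o(1)$. Put $\Xi=\log_{G^0}G^1$. For $\sigma\in[0,1]$ consider
$$\ell^2d\sigma^2+a^2dx^2+\frac{2\Omega}\eps G(\sigma),\qquad G(\sigma)=G^0e^{\sigma\Xi+f(\sigma)I},$$
where
$$u=\tfrac12(\sigma\tr\Xi+kf),\qquad\ell=\frac{ae^u}{m\eps}.$$
The functions $a$ and $f$ are as follows. Let $\rho=2m\max(1,e^{-\kappa})\,\eps T$ and $F(\sigma)=\cosh\big(K(\sigma-\frac12)\big)$, and set
$$a=\frac{e^{F(\sigma)-F(0)}}T\cdot\frac{\rho(1+\rho)}{(\sigma+\rho)(1-\sigma+\rho)},\qquad f''=\frac{C_1a^2}\eps,\quad f(0)=f(1)=0.$$
The constants $C_1$ and $K\geq1$ will be chosen independently of $T$ and $\eps$. Since $a(0)=a(1)=1/T$, the metric is continuous across the boundary circles.

Put $z_0=(\sigma+\rho)^{-1}$ and $z_1=(1-\sigma+\rho)^{-1}$. Then $a\leq\rho(z_0+z_1)/T$, so $\int_0^1a^2\leq4\rho/T^2$ and
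\begin{equation}\label{eq: small}
|f|+|f'|=O(C_1/T).
\end{equation}
The function $\alpha=a'/a=F'-z_0+z_1$ satisfies
\begin{equation}\label{eq: convex}
\alpha'=F''+z_0^2+z_1^2\geq\frac K4(1+|\alpha|),
\end{equation}
because $F''\geq\frac12K^2+\frac12K|F'|$ and $z_i^2\geq Kz_i/4-K^2/64$.

Let $\nu=\ell^{-1}\partial_\sigma$. Formulas \eqref{eq: vertical} and \eqref{eq: horizontal} give
\begin{align*}
\ric^{\mathrm v}&=\frac\eps{2\Omega}\ric_{G(\sigma)}-\frac{f''}{2\ell^2}I=\frac\eps2\big(\Omega^{-1}\ric_{G(\sigma)}-C_1m^2e^{-2u}I\big),\\
\ell^2\ric(\nu,\nu)&=-\alpha'-u''+2\alpha u'+u'^2-\tfrac14\tr(\Xi+f'I)^2,\\
\ell^2\ric(a^{-1}\partial_x,a^{-1}\partial_x)&=-\alpha'.
\end{align*}
The only off-diagonal terms are $\ric(\nu,U)$ with $U$ vertical.

Suppose that $|f|+|f'|\leq1$, and that $G^0$ and $G^1$ are within distance $1$ of $G$ and $\phi^*G$. Then $G(\sigma)$ stays in a fixed compact subset of $P$. So we can choose $C_1$ such that $\ric^{\mathrm v}\leq-\eps$. Since $u''\geq0$, there is also a constant $C$, independent of $K$, $T$ and $\eps$, such that
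$$\ell^2\ric(\nu,\nu)\leq-\alpha'+C(1+|\alpha|),\qquad\ric(\nu,U)^2\leq\frac{C\eps}{\ell^2}|U|^2.$$
Choose $K>8C$. By \eqref{eq: convex} we get $\ric(\nu,\nu)<-C/\ell^2$, so the Ricci tensor is negative definite on the neck. By \eqref{eq: small}, the suppositions hold once $T$ is large and $\eps$ is small.

\textit{Step 3: the corners.} We have $\ell(0)=1/(m\eps T)$ and $\ell(1)=(e^\kappa+o(1))/(m\eps T)$. Also $-\alpha(0)=\alpha(1)=1/\rho+O(1)$. By the choice of $\rho$, at both ends the logarithmic derivative of $a$ with respect to arc length into the neck is at least $-\frac12+o(1)$. The corresponding derivatives of the fiber metric are $(\Xi+f'(0)I)/\ell(0)$ and $-(\Xi+f'(1)I)/\ell(1)$. Transport the second by $\phi$ to the trivialization over the holed sphere. By \eqref{eq: small}, they then equal
$$\eps T\big(\beta_e^\pm+O(1/T)+o(1)\big).$$
Compare this with \eqref{eq: boundary}. For $T$ large and then $\eps$ small, the jump in the $s$-derivative of the metric is positive definite at each boundary circle. Lemma \ref{lem: corner} smooths the corners. Mollification takes convex combinations of metrics in $P$, so the result is a transverse metric on $N$.
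\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(ii)]
If $\C=0$, use Corollary \ref{cor: killing}. Otherwise, since $\dim B\geq5$, the map $\iota$ is homotopic to an embedding. The bundle $\iota^*TB$ is trivial, because $B$ is orientable and $\iota$ factors through a graph. As $\Sigma$ is stably parallelizable, the normal bundle of the embedding is stably trivial. Its rank is at least $3$, so it is trivial. The foliation over the embedded surface is isomorphic to that of $N$. Proposition \ref{prop: surface} and Theorem \ref{thm: localization} now show that $\f$ is Ricci negative.
\end{proof}

\section{Riemannian flows and Pisot numbers}

\begin{proof}[Proof of Corollary \ref{cor: pisot}]
By Carri\`ere's theorem \cite{carriere}, a principal leaf closure $L$ is a torus of dimension $k+1$ on which $\f$ is linear. Its direction $w\in H_1(L;\R)=\R^{k+1}$ has rationally independent coordinates. The sheaf $\C|_L$ consists of the constant transverse fields, so its stalk is the Abelian algebra $\R^{k+1}/\R w$.

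A loop $\gamma$ in $M_0$ acts on $H_1(L)$ by a matrix $A_\gamma\in\mathrm{GL}_{k+1}(\mathbb{Z})$ with $A_\gamma w=\lambda_\gamma w$ and $\lambda_\gamma>0$. It acts on the stalk by the induced map. In particular
$$\exp\langle\theta(\C),\gamma\rangle=1/\lambda_\gamma.$$
A rational matrix that kills $w$ is zero. So the $\mathbb{Q}$-algebra generated by the $A_\gamma$ embeds in $\R$, and it is a number field. Hence the $A_\gamma$ are simultaneously diagonalizable over $\mathbb{C}$, and the characteristic polynomial of $A_\gamma$ is a power of the minimal polynomial of $\lambda_\gamma$.

It follows that $\C$ is a sum of irreducible local systems, and on each of them the eigenvalues of a given $A_\gamma$ have a single modulus. The class $c$ in \eqref{eq: positivity} can be taken integral, so by Lemma \ref{lem: principal} it is represented by a loop in $M_0$. Thus $\C$ is positive if, and only if, for some $\gamma$ all eigenvalues of $A_\gamma$ on $\R^{k+1}/\R w$ have modulus greater than $1$.

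In that case $\lambda_\gamma<1$ is a simple eigenvalue of $A_\gamma$, so it has degree $k+1$. It is an algebraic unit whose other conjugates have modulus greater than $1$, so $1/\lambda_\gamma$ is a Pisot number. Conversely, suppose $1/\lambda_\gamma$ is a Pisot number of degree $k+1$. Then the eigenvalues on $\R^{k+1}/\R w$ are the other conjugates of $\lambda_\gamma$, and they have modulus greater than $1$. Now apply Theorem \ref{thm: main}.
\end{proof}

\begin{example}
Let $A\in\mathrm{SL}_3(\mathbb{Z})$ have characteristic polynomial $t^3-6t^2+5t-1$. This polynomial is irreducible, with roots $\lambda_1>1>\lambda_2>\lambda_3>0$. Let $M$ be the product of the mapping torus of $A$ with any closed connected oriented manifold of dimension at least $4$. The three eigendirections of $A$ define Riemannian flows $\f_1,\f_2,\f_3$ on $M$. They have the same leaf closures and the same structural algebra $\R^2$, and none of them is taut. For $\f_i$, the numbers in Corollary \ref{cor: pisot} are the integral powers of $\lambda_i$. The number $\lambda_1$ is Pisot of degree three, while no power of $\lambda_2$ or $\lambda_3$ is Pisot. So $\f_1$ is Ricci negative, and $\f_2$ and $\f_3$ are not.
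\end{example}

\end{document}
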